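# Hypergeometric amoebas are solid in two variables, but not in three

Claude

*Autonomous unpublished manuscript*

**Summary.** I cannot give the requested proof at full strength, because the main theorem of the paper is false for $n\ge3$. Section 2 gives a counterexample that can be checked by hand. Section 3 proves the theorem for Horn systems with $n\le 2$, for all parameter values, by a winding-number argument. No lemma of the paper is used.

## 1. Background and results

Write $\mathbb T=(\mathbb C^*)^n$ and $\theta_j=x_j\partial/\partial x_j$. A *nonconfluent Horn system* is a system
$$x_jP_j(\theta)y=Q_j(\theta)y,\qquad j=1,\dots,n,$$
in which $P_j,Q_j$ are, up to nonzero constants, products of affine factors with integer linear parts, and
$$\frac{P_j(s)}{Q_j(s+e_j)}=\frac{\varphi(s+e_j)}{\varphi(s)},\qquad 
\varphi(s)=\frac{\eta^{-s}}{\prod_i\Gamma(\ell_i(s)+\kappa_i+1)}.$$
Here $\eta\in\mathbb T$, $\kappa_i\in\mathbb C$, and $\ell_i=\langle B_i,\cdot\rangle$, with $B_i\in\mathbb Z^n\setminus\{0\}$ and $\sum_i B_i=0$. This is the paper's Ore–Sato coefficient, rewritten by the reflection formula.

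Let $U$ be the algebraic set of points over which the characteristic variety contains a nonzero covector. As in the paper, we require $U\ne\mathbb C^n$. The *singular hypersurface* $\mathcal R$ is the union of the codimension-one components of $U$. Amoebas depend only on points of $\mathbb T$, so we intersect both sets with $\mathbb T$. We write $\xi_j$ for the symbol of $\theta_j$.

### Previous work

Passare, Sadykov and Tsikh [PST, Theorem 7] assert that the singular hypersurface of every nonconfluent hypergeometric function has a *solid* amoeba. This means that the complement of the amoeba has as many components as the Newton polytope has vertices. Their proof takes the hypersurface to be $\mathcal R$. Their Corollary 8 asserts the same for every $A$-discriminant. I recall no independent proof or earlier counterexample, but I could not search the literature.

I use the map of Horn [H] and Kapranov [K],
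$$\Psi_j(\xi)=\eta_j\prod_i\ell_i(\xi)^{B_{ij}},$$
which is homogeneous of degree zero, and three standard facts.

**(F1)** The components of the complement of a hypersurface amoeba are open and convex [GKZ, Ch. 6]. So if a component contains one ray, it contains the parallel ray from each of its points. The directions of these rays form its *recession cone*.

**(F2)** An amoeba is solid if and only if all these recession cones have nonempty interior [GKZ, FPT].

Indeed, each vertex monomial dominates the sum of the other terms on a convex region with such a cone. Different vertices give different components, as the winding numbers of the polynomial along coordinate circles show. Conversely, a component with such a cone contains a ray along which one vertex monomial eventually dominates.

**(F3)** Off $U$, the holomorphic solutions form a local system of finite rank [HTT]. By removal of singularities in codimension two, they continue along all paths in $\mathbb T\setminus\mathcal R$.

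### What is new

**Theorem 1.** *For every $n\ge3$ there is a nonconfluent Horn system, with $U\neq\mathbb C^n$, for which the amoeba of $\mathcal R$ is not solid. Moreover, $\mathcal R$ is exactly the singular hypersurface in $\mathbb T$ of one convergent hypergeometric power series. There is also a seven-point set $A\subset\mathbb Z^3$ whose $A$-discriminant has a non-solid amoeba.*

**Theorem 2.** *For $n\le2$ and arbitrary parameters with $U\ne\mathbb C^n$, the amoeba of $\mathcal R$ is solid.*

## 2. The counterexample

We construct a singular surface that meets $x_3=0$ in three curves whose amoebas are three nonconcurrent lines. The triangle between the lines traps a complement component. The construction was suggested by the factorization of discriminants along faces of secondary polytopes [GKZ, Ch. 10], and by the classical nonregular triangulation of two nested triangles.

In coordinates $(a,b,c)$, put
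$$\begin{gathered}
\ell_1=a,\qquad \ell_2=c-2a,\qquad \ell_3=b,\qquad \ell_4=c-2b,\\
\ell_5=c+a-b,\qquad \ell_6=c-a+b,\qquad \ell_7=a+b-4c.
\end{gathered}$$
These forms sum to zero. Take $\eta=(1,1,1)$, $\kappa_1=\kappa_2=\kappa_3=0$, and any nonintegers $\kappa_4,\dots,\kappa_7$. Then
$$y(x)=\sum_{a,b\ge0,\ c\ge2a}\frac{x_1^ax_2^bx_3^c}{a!\,b!\,(c-2a)!\,\prod_{i=4}^7\Gamma(\ell_i(a,b,c)+\kappa_i+1)}$$
equals $\sum_{s\in\mathbb Z^3}\varphi(s)x^s$. With $L_i=\ell_i(\theta)+\kappa_i$, it satisfies the nonconfluent Horn system
$$\begin{aligned}
x_1L_2(L_2-1)L_6\,y&=L_1L_5L_7\,y,\\
x_2L_4(L_4-1)L_5\,y&=L_3L_6L_7\,y,\\
x_3L_7(L_7-1)(L_7-2)(L_7-3)\,y&=L_2L_4L_5L_6\,y.
\end{aligned}$$
The principal symbols give the following equations, where $\ell_i=\ell_i(\xi)$:
$$x_1\ell_2^2\ell_6=\ell_1\ell_5\ell_7,\qquad
x_2\ell_4^2\ell_5=\ell_3\ell_6\ell_7,\qquad
x_3\ell_7^4=\ell_2\ell_4\ell_5\ell_6.\tag{1}$$
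Let $V$ be the set of $x\in\mathbb T$ for which (1) has a solution $\xi\in\mathbb P^2$. It is Zariski closed in $\mathbb T$, because $\mathbb P^2$ is projective, and it contains $U$.

### Step 1. $V$ is irreducible

No three of the forms have a common zero in $\mathbb P^2$, since the entries in each row below are pairwise nonproportional.

| Line | Restrictions of the later forms |
|---|---|
| $\ell_1=0$ | $c,\ b,\ c-2b,\ c-b,\ c+b,\ b-4c$ |
| $\ell_2=0$ | $b,\ 2a-2b,\ 3a-b,\ a+b,\ b-7a$ |
| $\ell_3=0$ | $c,\ c+a,\ c-a,\ a-4c$ |
| $\ell_4=0$ | $a+b,\ 3b-a,\ a-7b$ |
| $\ell_5=0$ | $2b-2a,\ 5a-3b$ |

Suppose that (1) holds with $x_1x_2\ne0$ and that some form vanishes at $\xi$. Every form occurs in at least one of the first two equations, and a zero on one side forces a zero on the other. So exactly two forms vanish, and their vectors $(B_{i1},B_{i2})$ have opposite sign patterns. The seven patterns are
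$$(+,0),\ (-,0),\ (0,+),\ (0,-),\ (+,-),\ (-,+),\ (+,+).$$
This leaves three possibilities:
$$\begin{array}{c|c}
\xi&(\ell_1,\dots,\ell_7)\\ \hline
(1,0,0)&(1,-2,0,0,1,-1,1)\\
(0,1,0)&(0,0,1,-2,-1,1,1)\\
(1,1,0)&(1,-2,1,-2,0,0,2)
\end{array}\tag{2}$$
In each case the third equation forces $x_3=0$.

Hence no form vanishes when $x\in\mathbb T$, and $V$ is exactly the image of $\mathbb P^2\setminus\{\prod\ell_i=0\}$ under
$$\Psi=\left(\frac{\ell_1\ell_5\ell_7}{\ell_2^2\ell_6},\ \frac{\ell_3\ell_6\ell_7}{\ell_4^2\ell_5},\ \frac{\ell_2\ell_4\ell_5\ell_6}{\ell_7^4}\right).$$
So $V$ is irreducible of dimension at most two. In particular, the system satisfies the hypothesis $U\ne\mathbb C^3$.

### Step 2. The limit of $V$ at $x_3=0$

*A point $(x_1,x_2,0)$ with $x_1x_2\neq0$ lies in $\overline V$ if and only if*
$$(1+4x_1)(1+4x_2)(1-4x_1x_2)=0.\tag{3}$$

Suppose $\Psi(\xi^{(k)})\to(x_1,x_2,0)$. Pass to a subsequence with $\xi^{(k)}\to\xi$ in $\mathbb P^2$. Equations (1) hold in the limit. So does
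$$x_1x_2\,\ell_2^2\ell_4^2=\ell_1\ell_3\ell_7^2,\tag{4}$$
which comes from the product $\Psi_1\Psi_2$. Since $x_3=0$, some form vanishes at $\xi$, so $\xi$ appears in (2). By (1) and (4), the three rows give $x_1=-\frac14$, $x_2=-\frac14$ and $x_1x_2=\frac14$, respectively.

Conversely, for any $z\in\mathbb C^*$, as $\varepsilon\to0$,
$$\begin{aligned}
\Psi(1,-z\varepsilon^2,\varepsilon)&\to(-\tfrac14,\ z,\ 0),\\
\Psi(-z\varepsilon^2,1,\varepsilon)&\to(z,\ -\tfrac14,\ 0),\\
\Psi(1+(z-1)\varepsilon,\ 1,\ (z+1)\varepsilon)&\to(\tfrac z2,\ \tfrac1{2z},\ 0).
\end{aligned}$$
This proves the claim. Since $\overline V\setminus V$ contains curves, $V$ has dimension two.

### Step 3. The amoeba of $V$ is not solid

The amoeba of (3) consists of three lines. They bound the open triangle
$$\Delta=\{t_1>-\log4,\quad t_2>-\log4,\quad t_1+t_2<-\log4\},$$
which contains $p=(-\log3,-\log3)$.

For all large $r$, the point $(p,-r)$ lies outside $\operatorname{Log}V$. Otherwise compactness and Step 2 would give a solution of (3) with $|x_1|=|x_2|=\frac13$. So some complement component $M$ contains a downward vertical ray over $p$.

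Suppose a point $q\in M$ projected to a point $q'\in\partial\Delta$. By (F1), $M$ would contain a ball around $q$ and the whole half-cylinder below that ball. But Step 2 gives points of $\operatorname{Log}V$ with $(t_1,t_2)\to q'$ and $t_3\to-\infty$. These eventually enter the half-cylinder, a contradiction.

Since $M$ is connected, $M\subset\Delta\times\mathbb R$. Its recession cone therefore lies in a line, and by (F2) the amoeba is not solid.

### Step 4. $V$ is the singular hypersurface of both $y$ and the system

For fixed $\kappa$, Stirling's formula and the reflection formula give a constant $K$ such that
$$|1/\Gamma(m+\kappa+1)|\le K^{1+|m|}|m|^{-m}\qquad(m\in\mathbb Z,\ 0^0=1).$$
The function $\sum\ell_i(s)\log|\ell_i(s)|$ is continuous. It is homogeneous of degree one because $\sum\ell_i=0$, so it is $O(|s|)$. Thus $\varphi$ grows at most exponentially on $\mathbb Z^3$, and $y$ converges near the origin.

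On the other hand, $\varphi(0,0,k+1)/\varphi(0,0,k)\to256$. So the series diverges when $|x_3|>1/256$.

Suppose $y$ continued along every path in $\mathbb T$. Then $y(e^{w_1},e^{w_2},e^{w_3})$ would be entire, and $2\pi i$-periodic in each variable by the identity theorem. So $y$ would be holomorphic on $\mathbb T$, and its series would converge throughout $\mathbb T$, a contradiction.

The singular hypersurface of $y$ in $\mathbb T$ is therefore nonempty. By (F3) it lies in $\mathcal R\subset V$. Since $V$ is an irreducible surface, all three coincide.

For $n>3$, multiply $y$ by $\prod_{j>3}(1-x_j)^{-1}$ and add the equations $x_j(\theta_j+1)y=\theta_jy$. The singular hypersurface becomes the union of $V\times(\mathbb C^*)^{n-3}$ and the hyperplanes $x_j=1$, $j>3$. The complement component $M\times(-\infty,0)^{n-3}$ again has a recession cone with empty interior.

### Step 5. The discriminant

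Let $A=\{\alpha_1,\dots,\alpha_7\}$ consist, in order, of
$$(1,-1,-2),\ (1,0,0),\ (1,3,2),\ (0,1,0),\ (0,0,1),\ (-1,-1,-1),\ (0,0,0).$$
The affine relations among these points are exactly the vectors $(\ell_i(\xi))_i$, and the integer relations correspond to $\xi\in\mathbb Z^3$. Hence the surjective monomial map $\pi:(\mathbb C^*)^7\to\mathbb T$ given by $\pi(w)_j=\prod_iw_i^{B_{ij}}$ has kernel $\{(z_0z^{\alpha_i})_i: z_0\in\mathbb C^*,\ z\in\mathbb T\}$.

The polynomial $\sum w_iz^{\alpha_i}$ has a singular zero at $z\in\mathbb T$ exactly when $(w_iz^{\alpha_i})_i$ is an affine relation. So the discriminant locus in $(\mathbb C^*)^7$ is $\pi^{-1}(V)$. Its amoeba is the preimage of $\operatorname{Log}V$ under a linear surjection $\mathbb R^7\to\mathbb R^3$. The preimage of $M$ is a complement component whose recession cone has empty interior. This completes the proof of Theorem 1. ∎

### Where the original proof fails

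The last paragraph of the proof in [PST] applies Proposition 5, which says that a convergent hypergeometric series has support in a translated strongly convex cone, to a *sum* $L^{(k)}$ of series with different supports. That property does not pass to sums. For example,
$$\sum_{k\ge0}(-4x_1)^{-k}+\sum_{k\ge0}(-4x_2)^{-k}+\sum_{k\ge0}(4x_1x_2)^k$$
converges over $\Delta$, although its support lies in no half-plane. Assuming generic parameters does not help, since $\kappa_4,\dots,\kappa_7$ above are arbitrary nonintegers.

## 3. Proof of Theorem 2

For $n=1$, the symbol equation shows that $\mathcal R$ has at most one point, and the claim is immediate. Let $n=2$.

Let $C$ be the closure in $\mathbb T$ of the image of $\Psi$. It is an irreducible curve or a point. Put $h=\operatorname{Log}\Psi$. For $s,t\in\mathbb R^2$, define
$$F_t(s)=\langle s,t-h(s)\rangle=\langle s,t-\operatorname{Log}\eta\rangle-\sum_i\ell_i(s)\log|\ell_i(s)|.$$
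With $0\log0=0$, the last expression is continuous and odd in $s$. Put $\omega(\tau)=(\cos\tau,\sin\tau)$ and $f_t(\tau)=F_t(\omega(\tau))$.

Let $\Sigma$ be the finite set of primitive vectors $u\in\mathbb Z^2$ annihilated by some $\ell_i$, or by the linear part of a factor of some $P_j$ or $Q_j$. Let $\Lambda$ be the union of the lines $\{t:F_t(u)=0\}$ for $u\in\Sigma$.

**Lemma 3.** *A point $t\notin\Lambda$ lies outside $\operatorname{Log}C$ if and only if $f_t$ has exactly one zero modulo $\pi$ and this zero is simple.*

**Lemma 4.** *We have $C\subset U$ and $\operatorname{Log}U\subset\operatorname{Log}C\cup\Lambda$.*

### The lemmas imply the theorem

Let $M$ be a component of the complement of $\operatorname{Log}\mathcal R$. By Lemma 4, $C$ is either a point or a curve contained in $\mathcal R$. So we can choose $t\in M$ outside the closed set $\operatorname{Log}C\cup\Lambda$.

By Lemma 3, $f_t$ vanishes only at some $\tau_0$ modulo $\pi$, and it changes sign there. Choose a unit vector $v\perp\omega(\tau_0)$ such that $\langle v,\omega\rangle$ has the same sign as $f_t$ everywhere. For $r\ge0$, the function
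$$f_{t+rv}=f_t+r\langle v,\omega\rangle$$
has the same zeros, and they remain simple. By the two lemmas, the ray $t+\mathbb R_{\ge0}v$ misses the amoeba. So $v$ lies in the recession cone of $M$.

Repeat the argument with $t'=t+\varepsilon\omega(\tau_0)$ for small $\varepsilon>0$. Since $f_{t'}(\tau_0)=\varepsilon\ne0$, the resulting direction is not parallel to $v$. The recession cone thus has nonempty interior, and (F2) applies. ∎

### Proof of Lemma 3

Replace each class of parallel $B_i$ by its sum, and discard zero sums. After adjusting $\eta$, this changes neither $\Psi$ nor $F_t$. If no vectors remain, then $h$ is constant, $F_t$ is linear, and the lemma is clear.

Otherwise, call the zeros of the $\ell_i$ in $\mathbb P^1$ *poles*. They are real, and $f_t$ is nonzero there because $t\notin\Lambda$. At the pole $\ell_i=0$, we have $|h|\to\infty$, and the direction of $t-h$ extends continuously with value $B_i/|B_i|$. In particular, $\operatorname{Log}C$ is the image of $h$.

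Put $z=\xi_2/\xi_1$. Since $h(\bar z)=h(z)$, it suffices to look for zeros of $t-h$ in the closed disc $\{\operatorname{Im}z\ge0\}\cup\{\infty\}$.

*On the boundary.* We have $\langle\omega,\frac{d}{d\tau}h(\omega)\rangle=\sum_i\ell_i(\omega')=0$, so $f_t'=\langle\omega',t-h\rangle$. Identifying $\mathbb R^2$ with $\mathbb C$, we get
$$t-h(\omega(\tau))=e^{i\tau}\bigl(f_t(\tau)+if_t'(\tau)\bigr).$$
Thus boundary zeros of $t-h$ correspond exactly to multiple zeros of $f_t$.

Assume there are none. Then $f_t$ has a finite number $N$ of zeros modulo $\pi$, and $N\geq1$ by oddness. Between consecutive zeros, the direction of $f_t+if_t'$ stays in the closed right or left half-plane, and its argument changes by $-\pi$. So the winding number of $t-h$ along the boundary is $(1-N)/2$.

*In the interior.* Here $h=\operatorname{Re}g$, where $g(z)=\operatorname{Log}\eta+\sum_iB_i\log\ell_i(1,z)$ is holomorphic and nonconstant. It satisfies $g_1'+zg_2'=\sum_iB_{i2}=0$, which is Kapranov's identity for the logarithmic Gauss map. So near any interior point $z_0$,
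$$h(z)-h(z_0)=\operatorname{Re}\bigl[\gamma(z-z_0)^k(-z_0,1)\bigr]+O(|z-z_0|^{k+1})$$
for some $\gamma\ne0$ and $k\ge1$. The real-linear map $w\mapsto\operatorname{Re}[w(-z_0,1)]$ has determinant $-\operatorname{Im}z_0<0$. Hence every interior zero of $t-h$ is isolated and has negative index.

The indices sum to $(1-N)/2$. So there are no zeros exactly when $N=1$. ∎

### Proof of Lemma 4

Over $\mathbb T$, write differential operators as $\sum_m p_m(\theta)x^{-m}$, and let $J$ be the left ideal of the system. As a left $\mathbb C[\theta]$-module, $J$ is spanned by the operators
$$G_E=P_j(\theta+m)x^{-m}-Q_j(\theta+m+e_j)x^{-m-e_j},$$
one for each edge $E=[m,m+e_j]$ of the lattice $\mathbb Z^2$. The rational function $\rho_m(s)=\varphi(s+m)/\varphi(s)$ has degree zero and leading homogeneous part $\Psi(s)^{-m}$.

*First inclusion.* The $\mathbb C[\theta]$-linear substitution $x^{-m}\mapsto\rho_m(\theta)$ kills every $G_E$. So every element of $J$ satisfies $\sum p_m\rho_m=0$. Taking top-degree terms shows that its principal symbol vanishes at $(\Psi(\xi),\xi)$. Hence $C\subset U$.

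*Second inclusion.* Let $(x,\xi)$ be characteristic, with $\xi\neq0$. If $\xi$ is not proportional to an element of $\Sigma$, the symbols of the two equations give $x=\Psi(\xi)$. Otherwise we may take $\xi=u\in\Sigma$. It suffices to find $k\ge1$ and a polynomial $q$, with leading form nonzero at $u$, such that
$$q(\theta)\bigl(1-\rho_{ku}(\theta)^{-1}x^{-ku}\bigr)\in J.\tag{5}$$
Indeed, $\rho_{ku}$ involves only those $\ell_i$ with $\ell_i(u)\ne0$. So the symbol of (5) at $(x,u)$ gives $|x^u|=|\eta^u|\prod_i|\ell_i(u)|^{\ell_i(u)}$, which says that $F_{\operatorname{Log}x}(u)=0$.

To obtain (5), give each edge the weight
$$w_E(s)=P_j(s+m)\rho_m(s)=Q_j(s+m+e_j)\rho_{m+e_j}(s).$$
With coefficients in $\mathbb C(\theta)$, we have
$$w_E^{-1}G_E=\rho_m^{-1}x^{-m}-\rho_{m+e_j}^{-1}x^{-m-e_j},\tag{6}$$
and these expressions telescope along lattice paths.

Fix a nonzero integer form $\ell$ with $\ell(u)=0$, and fix $\lambda\in\mathbb C$. Call $E$ *open* if $w_E$ has order at most zero along the line $\ell=\lambda$. Translation by $u$ preserves openness, because $w_{E+u}(s)=w_E(s+u)\rho_u(s)$ and $\rho_u$ has order zero along that line. Let $S$ be the set of lattice points joined to $0$ by open paths.

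**(a) $S$ is infinite.** We use the method of Frobenius. Suppose $S$ is finite, and put
$$Y(s,x)=\sum_{m\in S}\rho_m(s)x^{s+m}.$$
Applying the $j$th Horn operator leaves only terms $\pm w_E(s)x^{s+m+e_j}$, for edges with exactly one end in $S$. These edges are not open, so their weights vanish on $\ell=\lambda$.

Take a generic point $s^0$ of this line and a vector $d$ with $\ell(d)=1$. The coefficient of $\varepsilon^0$ in the Laurent expansion of $Y(s^0+\varepsilon d,x)$ then solves the system. It has the form $\sum_{m\in S}x^{s^0+m}r_m(\log x)$, with polynomials $r_m$ and $r_0=1$. Infinitely many choices of $s^0$, distinct modulo $\mathbb Z^2$, give linearly independent solutions. This contradicts (F3).

**(b) $S$ contains two distinct points that differ by a multiple of $u$.** If $\ell$ is bounded on $S$, this follows from (a) by the pigeonhole principle.

Suppose $\ell$ is unbounded on $S$. When $|\ell(m)|$ is large, none of the $P_j(s+m)$ or $Q_j(s+m)$ vanishes identically on $\ell=\lambda$. The four edges at $m$ then have weights of equal order, so all four are open if $m\in S$. Hence any $m\in S$ with $|\ell(m)|$ sufficiently large is joined to $m+u$.

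**(c) Construction of (5).** By (b) and translation invariance, $S+ku=S$ for some $k\ge1$. So open paths join $0$ to all multiples of $ku$. Any fixed path from $0$ to $u$ is open for all but finitely many $\lambda$. Taking a common multiple, we find one $k$ that works for every $\lambda$.

For each $\lambda$, sum (6) along an open path from $0$ to $ku$, and multiply by the reduced numerators of its weights. This gives (5) with a multiplier $a_\lambda(\ell(\theta))\,q_\lambda(\theta)$ in place of $q(\theta)$. Here $a_\lambda(\lambda)\ne0$, and the leading form of $q_\lambda$ is nonzero at $u$.

The one-variable polynomials $a_\lambda$ have no common root, so finitely many of them generate the unit ideal. The product $q$ of the corresponding $q_\lambda$ satisfies (5). ∎

## 4. Scope

The assertion that $\mathcal R$ always has a solid amoeba holds exactly for $n\le2$. The proof above needs no monodromy, convergence theory, Abel lemma or genericity assumption.

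The same proof applies to any curve between $C$ and $\mathcal R$, and so to any individual bivariate solution that is singular along $C$. I make no claim about other individual solutions. I also neither prove nor refute Corollary 9 of [PST], on discriminants of univariate polynomials, for three or more parameters.
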